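\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathcal O}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{On the equation $x^2+dy^6=z^p$ for $d=7,11,13,15,19$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golfieri, Pacetti and Villagra Torcomian studied $x^2+dy^6=z^p$ by the modular method, with extensive machine computation. We reprove their theorems for $d=11,13,19$, and the case of odd $z$ for $d=7,15$, with smaller bounds on $p$ and without a computer. The newforms are read off from matrices of size at most $9$ attached to one quaternion order, and an intersection number replaces Ellenberg's analytic estimates. We do not prove their remaining statements ($d=5$, and even $z$ for $d=7,15$), and we point out gaps in the original proofs of those.
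\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Wiles, the modular method has settled many generalized Fermat equations. This article concerns
\begin{equation}\label{eq:main}
x^2+dy^6=z^p,
\end{equation}
where $d>0$ is square-free and $p$ is prime. Bennett and Chen \cite{BC} solved the case $d=1$, and Koutsianas \cite{Kou} the case $d=3$. Pacetti and Villagra Torcomian \cite{PT} extended the method to general $d$ and applied it to $d=2,6$.

\begin{defi}
An integer solution $(A,B,C)$ is \emph{primitive} when $\gcd(A,B,C)=1$, and \emph{non-trivial} when $ABC\ne0$.
\end{defi}

Golfieri, Pacetti and Villagra Torcomian \cite{GPV} state six non-existence theorems, for $d=5,7,11,13,15,19$. We give a simpler proof of the following part of their results.

\begin{main}
Let $p>N_d$ be prime, with $N_d$ as in the table. Equation \eqref{eq:main} has no non-trivial primitive solution in any of these cases:
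\begin{enumerate}
\item $d=13$ or $d=19$;
\item $d=11$, and either $3\mid xy$ or $p\equiv3\pmod4$;
\item $d=7$ or $d=15$, and $2\mid xy$.
\end{enumerate}
\[
\begin{array}{c|ccccc}
d&7&11&13&15&19\\\hline
N_d&77&99&364&165&601\\
\text{bound in \cite{GPV}}&337&557&3491&743&1031
\end{array}
\]
\end{main}

This falls short of the full list in \cite{GPV}. We do not prove the statement for $d=5$, nor those about even $z$ for $d=7,15$. The arguments given there for exactly these statements have gaps (Section~\ref{sec:gaps}), which we are unable to fill.

As in \cite{PT,GPV}, we put $\alpha=A+B^3\sqrt{-d}$ and use the $\Q$-curve
\[
E=E_{A,B}:\quad y^2+6B\sqrt{-d}\,xy-4d\alpha\,y=x^3 .
\]
Its $p$-torsion comes from a newform $f$ whose level is supported at $6d$. Two problems remain.

\smallskip
\noindent\textbf{Problem 1:} Discard the forms without complex multiplication (CM).
\smallskip

In \cite{GPV} this uses an explicit Hecke character and the computation of whole spaces of newforms, of level up to $73008$. We need $f$ only up to twist, so the Hecke character disappears. We also impose the local types of $f$ before computing. What is left is a few small matrices, all displayed below.

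\smallskip
\noindent\textbf{Problem 2:} Discard the forms with CM.
\smallskip

Like \cite{GPV}, we rely on the following criterion (\cite[Proposition 3.4 and the proofs of Propositions 3.6 and 3.9]{Ell}; see also \cite[\S5]{Kou}).

\begin{thm*}[Ellenberg]
Let $K$ be an imaginary quadratic field with character $\chi$, let $E/K$ be a $\Q$-curve of degree $3$ without CM, and let $p>13$ be unramified in $K$. Assume that some newform $F\in S_2(\Gamma_0(p^2))$ satisfies $w_{p^2}F=F$ and $L(F\otimes\chi,1)\neq0$. If the projective representation of $\Gal_\Q$ on $E[p]$ has image in the normalizer of a Cartan subgroup, then $E$ has potentially good reduction at all primes not dividing $6$.
\end{thm*}

The form $F$ is usually found by estimating averages of $L$-values \cite{Ell,LF}, and \cite{GPV} evaluates these estimates by machine. We find it by intersecting two cycles on $X_0(p^2)$. No second Frey curve is needed, and no table of elliptic curves.

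The Frey curve, Mazur's trick, the comparison of local types and the symplectic argument for $d=11$ are taken from \cite{PT,GPV}. Prescribed inertial types also appear in \cite{BCDF}. Computing with definite quaternion algebras goes back to Eichler; see \cite{Piz,Gro,DV}. Lemma~\ref{lem:chords} is a variant of Merel's \emph{lemme des cordes} \cite{Mer}, and the removal of oldforms after it parallels \cite{Ell}.

Section~1 collects the properties of $f$, Section~2 builds the spaces containing it, and Section~3 treats each $d$.

\section{Tests coming from the Frey curve}

Throughout, $d\in\{7,11,13,15,19\}$ and $q$ is its largest prime factor. Let $K=\Q(\sqrt{-d})$, with character $\chi$ of conductor $D$. Fix $p>N_d$ and embeddings of $\overline\Q$ in $\mathbb C$ and $\overline\Q_p$. Congruences between algebraic numbers refer to the resulting prime above $p$.

Let $(A,B,C)$ be a non-trivial primitive solution with $C$ odd. Oddness is automatic for $d=11,13,19$ (work modulo $8$), and it means $2\mid AB$ for $d=7,15$. Then $A$ is prime to $dB$, the numbers $\alpha,\bar\alpha$ are coprime, and all prime factors of $C>1$ split in $K$. In particular $3\mid C$ if and only if $d=11$ and $3\nmid AB$. We have
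\[
\Delta(E)=-2^83^3d^4\alpha^3\bar\alpha,\qquad
j(E)=\frac{27(\alpha-\bar\alpha)(9\bar\alpha-\alpha)^3}{\alpha^3\bar\alpha}.
\]
So away from $6d$ the curve is semistable and $p\mid v(\Delta)$. At the primes dividing $C$ the invariant $j$ is not integral, so $E$ has no CM.

\subsection{The local type}
The point $(0,0)$ has order $3$. By V\'elu's formulas, the quotient by it is the twist by $-3$ of the conjugate curve $\bar E$. This gives a $3$-isogeny $\mu:\bar E\to E$ over $K'=K(\sqrt{-3})$. For $g\in\Gal_\Q$, let $r(g)$ act on $T_pE$ as $g$ if $g\in\Gal_K$, and as $\mu\circ g$ otherwise. The map $r$ is multiplicative up to the factors $\pm1,\pm3$.

By Tate's theorem that $H^2(\Gal_\Q,\overline\Q^\times)=0$, there is a locally constant function $\lambda$ such that $\rho=\lambda r$ is a representation. By \cite{Rib,KW}, a representation built in this way from a $\Q$-curve without CM is attached to a newform of weight $2$.

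\begin{defi}
A newform of weight $2$ with level supported at $6d$ is \emph{admissible} if its local Galois representations are as follows.
\begin{itemize}
\item[(a)] At $q$, the projective image of inertia is cyclic of order $6$.
\item[(b)] At $2$, it has order $3$ if $d\ne13$. If $d=13$ it is cyclic of order $6$, with quadratic quotient given by $\chi_{-4}$.
\item[(c)] At $3$, for $d\ne15$, the representation is irreducible of conductor $3^3$, or has projective inertia of order $2$, or (only if $d=11$) is special. For $d=15$ it has conductor $3^5$ and is induced from $\Q_3(\sqrt{-3})$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:f}
For a suitable $\lambda$, the reduction $\bar\rho$ is irreducible and comes from an admissible newform $f$. This form is special at $3$ if and only if $3\mid C$.
\end{prop}

\begin{proof}
On $\Gal_{K'}$ the function $\lambda$ is a character, invariant under conjugation by $\Gal_\Q$. Its $3$-primary part extends to $\Gal_\Q$, because $[K':\Q]=4$. For $\ell\nmid6d$ its restriction to the inertia group $I_\ell$ is Frobenius invariant, so it agrees with a Dirichlet character of $\ell$-power conductor. After twisting, $\rho$ therefore coincides with $T_pE$ on these $I_\ell$ and on the wild inertia at $3$. So $\bar\rho$ is unramified outside $6dp$ and has Serre weight $2$. We next check (a)--(c) for $\rho$.

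Let $\ell\in\{2,q\}$, and write $a_1,a_3$ for the coefficients of $E$. Above $\ell$ we have $3\nmid v(a_3)$ and $3v(a_1)>v(a_3)$. Hence the model
\begin{equation}\label{eq:good}
y^2+a_1a_3^{-1/3}xy+y=x^3
\end{equation}
reduces to $y^2+y=x^3$, and the inertia group of $K$ acts with order $3$. If $\ell$ ramifies in $K$ and $g\in I_\ell\setminus\Gal_K$, then $r(g)$ comes from an endomorphism of degree $3$ of the reduced curve. Thus $\tr^2/\det=b^2/3$ with $b\in\Z$. This is neither $4$ nor $1$, so $r(g)$ does not have projective order $1$ or $3$. The projective image of $I_\ell$ then has order $6$. It is cyclic, since its wild part is normal of order at most $2$ with cyclic quotient. This proves (a) and (b). Frobenius at $2$ inverts the inertia elements of projective order $3$, so $\bar\rho$ is irreducible.

At $3$ there are three cases.
\begin{itemize}
\item If $3\mid C$, then $v(j)=9-3v(C^p)$ at the prime dividing $\alpha$. So $\rho$ is special and $p$ divides $\#\bar\rho(I_3)$.
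\item If $3\nmid dC$, the reduction is potentially good and $v(\Delta)=3$. By Ogg's formula the conductor exponent is $2$ or $3$. In the first case inertia acts with order $4$ and projective order $2$. In the second both slopes equal $1/2$, so $\rho$ is irreducible of conductor $3^3$.
\item If $d=15$, the reduction type over $K_3$ is IV$^*$ with $v(\Delta)=14$, so the exponent is $8$. The slopes are $3$ over $K_3$, hence $3/2$ over $\Q_3$. So $\rho$ has conductor $3^5$ and is induced from a ramified quadratic field. Since $\Delta\in-3K_3^{\times2}$ is not a square and $E$ is wildly ramified, $K_3(E[2])/K_3$ has group $S_3$. So the Tate modules are not abelian over $K_3$, and the inducing field is $\Q_3(\sqrt{-3})$.
\end{itemize}

By Serre's conjecture \cite{KW}, $\bar\rho$ comes from a newform $f$ of weight $2$ and level supported at $6d$. At $\ell\in\{2,3,q\}$ a special representation has projective residual inertia of order $1$ or $p$. Any other has finite inertia image of order prime to $p$, since $p\nmid\ell(\ell^2-1)$, and this image injects modulo $p$. So $f$ inherits (a)--(c) from $\rho$, and the last assertion follows.
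\end{proof}

\subsection{Mazur's trick}
For a newform with character $\varepsilon$, put $t_\ell=a_\ell^2/\varepsilon(\ell)=|a_\ell|^2$. This number does not change under twists of conductor prime to $\ell$.

\begin{lemma}\label{lem:mazur}
Let $\ell\nmid6dp$. If $\ell$ splits in $K$, then $t_\ell(f)\equiv a^2$ for an integer $a\equiv\ell+1\pmod3$ with $a^2\le4\ell$ or $a=\ell+1$. If $\ell$ is inert, then $t_\ell(f)\equiv3a^2$ for an integer $a$ with $3a^2\le4\ell$.
\end{lemma}

\begin{proof}
For a Frobenius element $g$ we have $t_\ell(f)\equiv\ell\,(\tr r(g))^2/\det r(g)$. The split case follows from Hasse's bound and the point of order $3$, or from the Tate curve. In the inert case the reduction is good, and $r(g)$ comes from an endomorphism of degree $3\ell$. Its trace $b\in\Z$ satisfies $b^2\le12\ell$. Taking traces in $r(g)^2=\pm3r(g^2)$ gives $3\mid b$.
\end{proof}

\subsection{The symplectic argument}
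For $d=11$ the identity $5^2+11\cdot2^6=3^6$ gives a curve $E_{5,2}$ that no trace can exclude.

\begin{lemma}\label{lem:sympl}
Let $d=11$. If $f$ is a twist of the newform attached to $E_{5,2}$, then $3\mid C$ and $p\equiv1\pmod4$.
\end{lemma}

\begin{proof}
The form is special at $3$, so $3\mid C$. Over $K$ we have $E[p]\simeq E_{5,2}[p]\otimes\psi$, and determinants give $\psi^2=1$. Away from $3p$, inertia acts on both curves with order $1$ or $3$, so $\psi$ is unramified there. It is unramified at $p$ too, since both modules are finite flat. As $K$ has class number one and $(\Om_K/3)^\times/\pm1$ has order $2$, we get $\psi\in\{1,\chi_{-3}\}$. Using the $3$-isogeny if necessary, we obtain an isomorphism $\iota:E[p]\to E'[p]$ with $E'=E_{5,\pm2}$. It raises the Weil pairing to some power $u\in\F_p^\times$.

In the completion at $\sqrt{-11}$ all units are cubes, so there we may scale $E$ and $E'$ to have the same $a_3$. Reducing the models \eqref{eq:good} gives a local isomorphism $E[p]\simeq E'[p]$ that preserves the pairing. These local modules are absolutely irreducible, because inertia has order $3$ and $11\equiv2\pmod3$. So $\iota$ is a scalar multiple of this isomorphism, and $u$ is a square.

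Each curve is split multiplicative at one prime above $3$, and a ramified twist of a Tate curve at the other. Since $\iota$ exists, the multiplicative prime is the same for both. There the Tate parameters have valuations $n=3v(C^p)-9$ and $n'=9$. Comparing the unipotent actions of inertia shows that $unn'$ is a square modulo $p$ \cite{KO}. Hence $-1$ is a square.
\end{proof}

\section{The quaternionic approach}

Write $\zeta=e^{\pi i/3}\in\mathbb C$. Consider the order
\[
\Om=\Z[\omega]\oplus\Z[\omega]J,\qquad \omega^2+\omega+1=0,\quad J^2=-2,\quad J\omega=\bar\omega J,
\]
with norm form $a\bar a+2b\bar b$. It is an Eichler order of level $3$ in the definite algebra of discriminant $2$. It has mass $1/3$ and six units, so its class number is one. Put
\[
\theta=1+2\omega,\qquad\gamma=\theta+J,\qquad\delta=1+\theta J .
\]

Let $V=X_2\otimes X_3\otimes X_q$, where $X_\ell$ is a unitary representation of $\Om_\ell^\times$ with a central character. The space of weight two quaternionic forms with values in $V$ is simply $S(V)=V^{\Om^\times}$. For $\ell\nmid6d$, the operator $T_\ell$ is the sum of the elements of norm $\ell$ modulo units on the right. With $u$ running over the six units,
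\[
T_5=\sum_u(\theta+uJ),\qquad T_7=(1+3\omega)+(1+3\bar\omega)+\sum_u(1+u\theta J),
\]
\[
T_{11}=\sum_u(3+uJ)+\sum_u(\theta+2uJ),
\]
where each bracket stands for its action on $V$. The adjoint $T_\ell^*$ is a scalar multiple of $T_\ell$.

For the $V$ used below, the Jacquet--Langlands correspondence \cite{JL} says that $S(V)$ has a basis of eigenvectors belonging to newforms. A newform occurs exactly when its local components $\pi_\ell$ (transferred to the division algebra if $\ell=2$) contain the duals of the $X_\ell$. The dual of a newform is one of its twists. So a twist of $f$ occurs as soon as each $\pi_\ell$ has a twist containing $X_\ell$, and then $t_\ell(f)$ is an eigenvalue of $T_\ell^*T_\ell$.

\subsection{The types}
We now find such $X_\ell$ for admissible forms, using the standard description of representations of $\mathrm{GL}_2(\Q_\ell)$ in \cite{BH}.

\smallskip
\noindent$\bullet$ \emph{At $q$.} By (a), a twist of $\pi_q$ is tame. If $q\equiv1\pmod3$, it contains the principal series $X_q$ of $\mathrm{GL}_2(\F_q)$ attached to $(\eta,1)$, with $\eta$ of order $6$. If $q=5,11$, it contains the cuspidal representation $X_q$ attached to a character of $\F_{q^2}^\times$ of order $6$ on the elements of norm one. Either is unique up to twist.

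\smallskip
\noindent$\bullet$ \emph{At $2$.} By (b), a twist of $\pi_2$ is induced from a character $\phi_2$ of $\Q_2(\omega)^\times$ with $\phi_2(\omega)\ne1$. It has conductor $2$ if $d\neq13$. If $d=13$ it has conductor $4$ and $\phi_2(-1)=-1$.

In the first case the transfer $\pi_2'$ is trivial on $1+J\Om_2$ and contains both non-trivial characters of $\F_4^\times$. Let $X_2$ be the one with $\omega\mapsto\zeta^2$.

For $d=13$, $\pi_2'$ is trivial on $1+J^3\Om_2$. The quotient of $\Om_2^\times$ by this subgroup has order $48$. In it $\theta$ is a central involution and $\gamma^2=(\omega\gamma)^3=-1$, so it equals $\mathrm{SL}_2(\F_3)\times\langle\theta\rangle$. The first factor is the kernel of $\chi_{-4}$ composed with the norm. Since $-1$ acts as $-1$, only the three two-dimensional representations of $\mathrm{SL}_2(\F_3)$ can occur. Suppose that the self-dual one does. As $J\theta J^{-1}=-\theta$, the representation $\pi_2'$ is then induced from it and isomorphic to its twist by $\chi_{-4}$. This forces an element of projective order $6$ to have trace zero, which is absurd. The other two are exchanged by $J$. So we may take $X_2=\langle e_0,e_1\rangle$ with
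\[
\theta\mapsto1,\qquad\omega\mapsto\sm{1&0\\0&\zeta^4},\qquad\gamma\mapsto\tfrac{i}{\sqrt3}\sm{1&\sqrt2\\\sqrt2&-1}.
\]

Put $X=X_2\otimes X_q$. The element $-1$ acts on $X$ by $\epsilon=1$ if $d=11$, and by $\epsilon=-1$ otherwise. The Nebentypus is even, so $-1$ also acts on $\pi_3$ by $\epsilon$. Let $\sigma$ be an involution of $X$ proportional to $\theta$.

\smallskip
\noindent$\bullet$ \emph{At $3$, for $d\ne15$.} The group $U=\pm(1+\theta\Om_3)$ has index $2$ in the Iwahori subgroup $\Om_3^\times=U\cup JU$. Define characters of $U/(1+3\Om_3)\simeq\Z/2\times(\Z/3)^2$ by
\[
\psi_{m,n}(-1)=\epsilon,\qquad\psi_{m,n}(\omega)=\zeta^{2m},\qquad\psi_{m,n}(\delta)=\zeta^{-2n}.
\]
The two simple affine root groups are generated by $1+\theta(1\pm J)\equiv\omega^{-1}\delta^{\pm1}$. A supercuspidal representation of conductor $27$ contains a character that is non-trivial on both. After conjugation by $J$, this is $\psi_{1,0}$ or $\psi_{0,1}$. Every generic representation of depth zero with sign $\epsilon$ contains $\psi_{1,1}$, which is non-trivial on exactly one root group. If $\epsilon=-1$, projective inertia of order $2$ forces a principal series, because a character of $\F_9^\times$ of order $4$ is even. A twist of it then contains both extensions of $\psi_{0,0}$ to $\Om_3^\times$.

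So three pairs $(m,n)$ suffice: $(1,0)$, $(0,1)$, and either $(1,1)$ (if $d=11$) or $(0,0)$ (otherwise). Let $X_3$ be induced from $\psi_{m,n}$, except that for $(0,0)$ we take one of the two extensions. Write $S_{m,n}=S(V)$.

Let $W_m\subset X$ be the subspace where $\omega=\zeta^{-2m}$, and let $P_m$ be the projection onto it. Then $S_{0,0}=W_0$, and otherwise $S_{m,n}=W_m\oplus W_{-m}$. Since $\theta\pm J\equiv\pm\delta^{\pm1}J\pmod 3$, the operator $T_5$ is given on $W_m$, up to sign, by
\begin{equation}\label{eq:M}
M_{m,n}=3P_{-m}\bigl(\zeta^{2n}\gamma+\epsilon\,\zeta^{-2n}\sigma\gamma\sigma\bigr):W_m\to W_{-m}.
\end{equation}
As $\gamma^2=-5$ is a scalar, $\sigma M_{0,1}$ is a root of unity times a Hermitian operator $H$ on $W_0$. The numbers $t_5$ for $S_{0,1}$ are the squares of the eigenvalues of $H$.

\smallskip
\noindent$\bullet$ \emph{At $3$, for $d=15$.} By (c), $\pi_3$ contains a character $a+3bJ\mapsto\phi(a)$ of $(\Z_3[\omega]+3\Om_3)^\times$, with $\phi$ of conductor $9$. Twisting and conjugating by $J$, we arrange that $\phi(4)=1$ and $\phi(1+3\theta)=\zeta^2$. Also $\phi(-1)=-1$. This leaves three choices of $\phi(\omega)$, and we let $X_3$ be the induced representation.

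\smallskip
An induced $X_3$ is unchanged on twisting by $\chi_{-3}$. So the set of newforms in the corresponding space is stable under this twist.

\subsection{The forms with complex multiplication}

\begin{lemma}\label{lem:cm}
There are four admissible newforms with CM by $\Q(\sqrt{-3})$, no two of which are twists of each other. For $d=15$ there are eight.
\end{lemma}

\begin{proof}
Consider Hecke characters $(a)\mapsto a\,\phi_2(a)\phi_3(a)\phi_q(a)$ of $\Q(\omega)$. Take $\phi_2$ on units as above, with either primitive cube root of unity as its value at $\omega$. Take $\phi_q$ modulo $q$, extending either character of order $6$ of the group of elements of norm one. Since $(\Z[\omega]/3)^\times=\Z[\omega]^\times$, exactly one $\phi_3$ modulo $3$ makes the product trivial on units. For $d=15$, take instead $\phi_3$ modulo $9$, with either non-trivial value at $1+3\theta$. The induced representations satisfy (a)--(c). The quotient of a Hecke character by its Galois conjugate is invariant under twisting, and it distinguishes all these choices.
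\end{proof}

\section{Application to \eqref{eq:main}}

\subsection{Ellenberg's bound}
Let $\Sigma(x)=\sum_{0<b<Dx}\chi(b)$ for $x>0$ with $Dx\notin\Z$. It has period $1$, satisfies $\Sigma(1-x)=\Sigma(x)$, and is at most $5$ in absolute value in our cases. Let $h>1$ be prime to $D$, and let $a$ be prime to $h$. For $N$ prime to $hD$, define chains on $X_0(N)$ by
\[
e_N=\sum_{b\bmod D}\chi(b)\{b/D,\infty\},\qquad c_a=\{a/h,\infty\}-\{0,\infty\}.
\]
All these vertical paths run from the cusp $0$ to the cusp $\infty$, so $e_N$ and $c_a$ are cycles.

\begin{lemma}\label{lem:chords}
Let $N\ge hD$ and $aa'N\equiv-1\pmod h$. Then $w_Ne_N=\chi(N)e_N$ and
\[
\pm\,e_N\cdot c_a=\Sigma(a/h)-\chi(N)\Sigma(a'/h).
\]
\end{lemma}

\begin{proof}
Take an element of $\Gamma_0(N)$ with lower left entry $c\ne0$, and let $Q$ be the denominator of the image of $a/h$. The vertical line over $a/h$ goes to a semicircle of diameter $h/|cQ|\le1/(D|Q|)$. No fraction with denominator $D$ lies strictly between its ends. The same holds for the line over $0$. So the two cycles meet only at the cusps.

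Near $\infty$ the paths are rays with arguments $2\pi b/D$, $2\pi a/h$ and $0$. For a suitable orientation, the local intersection number there is $\Sigma(a/h)$. The involution $w_N$ carries $\{a/h,\infty\}$ onto $-\{a'/h,\infty\}$, and similarly for the denominators $1$ and $D$. Hence $w_Nc_a=-c_{a'}$ and $w_Ne_N=-\chi(-N)e_N=\chi(N)e_N$. So the cusp $0$ contributes $-\chi(N)\Sigma(a'/h)$.
\end{proof}

\begin{prop}\label{prop:nocm}
The form $f$ does not have CM.
\end{prop}

\begin{proof}
Choose $h$ from the following table, so that $p>hD$. The last row lists $\Sigma(a/h)$ for the $a<h/2$ prime to $h$.
\[
\begin{array}{c|c|c|c|c|c}
d&7&11&13&15&19\\\hline
h&11&9&7&11&7\\
\Sigma&0,1,1,2,1&1,0,2&0,2,4&1,2,3,3,3&0,1,2
\end{array}
\]
In each list the first value occurs only once, and no list is invariant under $a\mapsto\pm a^{-1}$. Therefore $e_{p^2}\cdot c_a\ne0$ for some $a$.

Suppose that $e_{p^2}$ is old. The degeneracy maps $\pr_1,\pr_p:X_0(p^2)\to X_0(p)$ have degree $p$ and satisfy $\pr_{1*}\pr_p^*=\pr_{p*}\pr_1^*=-w_p$ on homology. They send $e_{p^2}$ to $e_p$ and $\chi(p)e_p$. Thus
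\[
(p-1)e_{p^2}=\pr_1^*e_p+\chi(p)\pr_p^*e_p,
\]
since both sides are old and have the same two push-forwards. Intersecting with $c_a$ gives
\[
p-1\le|e_p\cdot c_a|+|e_p\cdot c_{pa}|\le20,
\]
which is false. So some newform $F$ of level $p^2$ has a non-zero period along $e_{p^2}$. This period is a multiple of $L(F\otimes\chi,1)$, and $w_{p^2}F=F$ because $w_{p^2}$ fixes the cycle.

If $f$ had CM, the projective image of $\bar\rho$ would normalize a Cartan subgroup. Also $f$ would not be special at $3$, so $C$ would have a prime factor greater than $3$. The reduction of $E$ is multiplicative there, contrary to Ellenberg's theorem.
\end{proof}

\subsection{Conventions for the computations}
We use $T_5$, except for $d=15$, where we use $T_{11}$. Lemma~\ref{lem:mazur} gives
\begin{equation}\label{eq:allowed}
\begin{aligned}
t_5(f)&\equiv0,\ 3\text{ or }12&&(d=7,13),\\
t_5(f)&\equiv0,\ 9\text{ or }36&&(d=11,19),\\
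t_{11}(f)&\equiv0,\ 3,\ 12\text{ or }27&&(d=15).
\end{aligned}
\end{equation}
Let $\nu$ be the total dimension of the kernel of this operator on the three spaces. Twists of the forms in Lemma~\ref{lem:cm} lie in the kernel. If $\nu$ equals their number, then $t_\ell(f)\ne0$ by Proposition~\ref{prop:nocm}.

For $q=7,13,19$ take respectively $(g,w)=(3,4),(2,3),(2,11)$, and let $\eta(g)=\zeta$. Identify $\Om/q$ with $M_2(\F_q)$ by $\omega\mapsto\sm{w&0\\0&w^2}$ and $J\mapsto\sm{0&1\\-2&0}$. Then $X_q$ consists of the functions on $\F_q^2\setminus\{0\}$ with $F(tx,ty)=\eta(t)F(x,y)$. With $s=1+2w$,
\[
\omega F(x,y)=F(wx,w^2y),\qquad\gamma F(x,y)=F(sx-2y,x-sy),\qquad\sigma F(x,y)=F(-x,y).
\]
For $k\in\Z/6$, let $V_k$ be the subspace where $F(g^{(q-1)/6}x,y)=\zeta^kF(x,y)$. On it $\sigma=(-1)^k$. Let $G_{k,l}:V_l\to V_k$ be the corresponding block of $6\gamma$. By \eqref{eq:M}, $M_{m,0}$ is built from the blocks with $k-l$ odd.

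On $V_k$ we use the orthonormal coordinates $F(g^j,1)$ for $0\le j<(q-1)/6$, followed by $F(0,1)/\sqrt6$ or $F(1,0)/\sqrt6$ when this is not identically zero. For $H$ we use the analogous coordinates on $V_k\oplus V_{k+3}$, with $3$ in place of $6$. The sign $\sim$ means equality after permuting basis vectors and multiplying them by roots of unity.

\subsection{The case $d=7$}
Here $W_0=V_1\oplus V_4$, $W_1=V_0\oplus V_3$ and $W_{-1}=V_2\oplus V_5$. We find
\[
G_{1,4}\sim\sm{\sqrt3\\\sqrt6},\qquad G_{0,5}\sim\sm{\sqrt{12}\\\sqrt6},\qquad G_{3,2}=(0),\qquad H\sim\sqrt3\sm{1&0&1\\0&0&1\\1&1&0}.
\]
So $\nu=4$, and $t_5(f)$ is $9$, $18$, or $3x^2$ with $x^3-x^2-2x+1=0$. At $x=-2,\dots,2$ this cubic takes the values $-7,1,1,-1,1$. By \eqref{eq:allowed}, $p\le7$, a contradiction.

\subsection{The case $d=11$}
Galois's action of $\mathrm{PSL}_2(\F_{11})$ on eleven points is given by $\sm{1&1\\0&1}\mapsto(0\,1\cdots10)$ and $\sm{0&-1\\1&0}\mapsto(2\ 10)(3\ 4)(5\ 9)(6\ 7)$; see \cite{Con}. By the character table, the restriction of $X_{11}$ to $\mathrm{SL}_2(\F_{11})$ is the space of functions on these points with sum zero. Identify $\Om/11$ with $M_2(\F_{11})$ by $\omega\mapsto\sm{0&1\\-1&-1}$ and $\gamma\mapsto4\sm{0&-1\\1&0}$. Then, up to a scalar in the case of $\gamma$,
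\[
\omega=(0\ 1\ 10)(2\ 4\ 9)(5\ 7\ 8),\quad\gamma=(2\ 10)(3\ 4)(5\ 9)(6\ 7),\quad\sigma=(0\ 2)(1\ 4)(9\ 10)(3\ 6).
\]
The spaces $W_0$ and $W_1$ have bases indexed by the three $3$-cycles of $\omega$, and $\dim W_{-1}=4$. Formula \eqref{eq:M} gives
\[
M_{1,0}^*M_{1,0}\sim\sm{6&0&6\\0&6&6\\6&6&12},\qquad
M_{1,1}^*M_{1,1}\sim\sm{9&-3&6\\-3&6&3\\6&3&9},\qquad
H\sim\sm{2&2&1\\2&-1&1\\1&1&-1}.
\]
The first two have eigenvalues $0,6,18$ and $0,9,15$. The characteristic polynomial $x^3-9x-9$ of $H$ takes the values $-171,-9,-9,-9,153$ at $x=-6,-3,0,3,6$. Since $p>19$, either $t_5(f)=0$, or a twist of $f$ lies in the plane of $S_{1,1}$ where $t_5=9$.

The newforms attached to $E_{5,2}$ and $E_{4,1}$ satisfy (a) and (b), by the proof of Proposition~\ref{prop:f}. Neither curve has CM: the first $j$-invariant is not integral, and the second is not real. The first form is special at $3$. The second has a twist unramified at $3$, because $4^2+11=3^3$ makes $j$ a unit there. So each has two twists in $S_{1,1}$.

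The curve $E_{5,2}$ is supersingular at $5$, since $j\equiv0$. As $\nu=6$, its two twists and the CM forms fill the kernel. The curve $E_{4,1}$ has $t_5\in\{0,9\}$, so its twists fill the plane where $t_5=9$, and they violate (c). Hence $f$ is a twist of the form attached to $E_{5,2}$. Lemma~\ref{lem:sympl} now proves the Main Theorem for $d=11$.

\subsection{The case $d=13$}
Put $Y_k=(e_0\otimes V_k)\oplus(e_1\otimes V_{k+2})$. Then $W_0=Y_1\oplus Y_4$, $W_1=Y_2\oplus Y_5$ and $W_{-1}=Y_0\oplus Y_3$. The block $Y_l\to Y_k$ of $6\gamma$ is
\[
\mathcal G_{k,l}=\frac i{\sqrt3}\begin{pmatrix}G_{k,l}&\sqrt2\,G_{k,l+2}\\\sqrt2\,G_{k+2,l}&-G_{k+2,l+2}\end{pmatrix}.
\]
The $G_{k,l}$, for $k=0,2,4$ (rows) and $l=1,3,5$ (columns), are
\[
\left(\begin{array}{cc|cc|cc}
2\zeta^4&2\zeta^5&-1&-2&\zeta^5&\zeta^4\\
-1&\zeta^5&2\zeta^2&2&2\zeta^4&\zeta\\
\sqrt6&0&\sqrt6\zeta^2&0&\sqrt6\zeta^4&0\\\hline
\zeta^5&\zeta^2&\zeta&-2&2&2\zeta\\
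2&2\zeta^4&\zeta^5&\zeta^5&2\zeta^4&-1\\
0&\sqrt6\zeta^5&0&-\sqrt6&0&\sqrt6\zeta\\\hline
-1&2\zeta^5&2\zeta^2&1&\zeta&2\zeta\\
2&-1&2\zeta^2&\zeta&\zeta&2\zeta^2
\end{array}\right).
\]
The $4\times4$ matrices $\mathcal G_{k,l}^*\mathcal G_{k,l}$ have the following characteristic polynomials.
\[
\begin{array}{c|l|l}
(k,l)&\text{polynomial}&\text{last factor at }0,3,12\\\hline
(4,1)&t^4-27t^3+231t^2-657t+468&468,\ -72,\ -72\\
(0,5)&t^4-33t^3+393t^2-1998t+3654&3654,\ 387,\ -18\\
(2,3)&t(t-6)(t^2-21t+63)&63,\ 9,\ -45
\end{array}
\]
For $H=i\sigma M_{0,1}$ we have $\sqrt3H=\sm{H_1&\sqrt2H_2\\\sqrt2H_2^*&H_3}$. Omitting the lower halves of Hermitian matrices,
\[
H_1=\sm{1&0&0&\zeta^4\\&1&\zeta^5&0\\&&2&\zeta^2-1\\&&&2},\quad
H_2=\sm{\zeta^2&\sqrt{-3}&0&\zeta^4&\sqrt3\zeta^5\\\sqrt{-3}&2\zeta&\zeta&0&0\\0&-1&-1&1+\zeta^5&\sqrt3\zeta^2\\1&0&0&\zeta^5&0},\quad
H_3=\sm{2&0&0&-1&\sqrt3\\&-1&\zeta^2&0&0\\&&1&-1-\zeta&\sqrt3\zeta^5\\&&&1&0\\&&&&0}.
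\]
Hence
\[
9\det(x-H/\sqrt3)=9x^9-27x^8-36x^7+144x^6-9x^5-186x^4+84x^3+60x^2-44x+6,
\]
with values $-722,-7,6,1,-130$ at $x=-2,\dots,2$. None of the listed values has a prime factor above $43$, so $t_5(f)=0$.

Here $\nu=6$. The kernel of $\mathcal G_{2,3}$ is spanned by $v=(0,\sqrt2\zeta,0,1)\in Y_3$. On $X_2$ the elements $1+3\omega$, $1+3\bar\omega$, $\delta$ act as $\omega^2$, $-\omega$, $\gamma$. The first two terms of $T_7$ together send $v$ to $(0,0,-\sqrt{-3},0)$, and the other six send it to $(0,0,\sqrt{-3},0)$. So $T_7v=0$, and $S_{1,0}$ contains a newform with $a_5=a_7=0$. It does not have CM by $\Q(\sqrt{-3})$, because $7$ splits in that field.

This form, its twist by $\chi_{-3}$ and the four CM forms fill the kernel. So $t_7(f)=0$. But $7$ splits in $K$, and Lemma~\ref{lem:mazur} gives $t_7(f)\equiv a^2$ with $0<|a|\le8$. This contradiction proves the Main Theorem for $d=13$.

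\subsection{The case $d=15$}
Under the torus $(\Z[\omega]/5)^\times$, the space $X_5$ has an eigenbasis $v_2,v_5,v_3,v_4$ with $\omega v_k=\zeta^{2k+2}v_k$ and $\sigma v_k=(-1)^kv_k$. The element $J$ exchanges the lines of $v_k$ and $v_{1-k}$, with indices modulo $6$. Put $v_0=v_1=0$.

Modulo $5$, the element $\beta=\theta+2J$ has square $-1$. So it acts as $iR$, with $R$ a Hermitian involution. Moreover $(\theta\beta)^2$ is a multiple of $\theta J$, the element $\theta\beta$ is split semisimple, and $\omega\beta$ is unipotent. The first fact determines each $2\times2$ block of $R$ up to a scalar. The other two give $\tr(\sigma R)=0$ and $\tr(i\omega R)=-1$. With $R^2=1$, and after rescaling the basis, this yields
\[
R=\frac1{\sqrt6}\sm{\sqrt2&\sqrt2&1&-1\\\sqrt2&-\sqrt2&-1&-1\\1&-1&\sqrt2&\sqrt2\\-1&-1&\sqrt2&-\sqrt2}.
\]
The element $3-J\equiv\beta\omega\beta$ acts as $-R\omega R$. Conjugation by $\sigma$ gives the actions of $\theta-2J$ and $3+J$.

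The space $X_3$ has the basis $z_j=\delta^jz_0$, $Jz_j$ for $j\in\Z/3$, where $z_0$ spans the inducing character. Computing modulo $9$,
\[
\omega z_j=\phi(\omega)\zeta^{2j^2}z_j,\qquad(3\pm J)z_j=\pm\zeta^{\pm2j}Jz_j,\qquad(\theta\pm2J)z_j=\mp Jz_{j\pm1}.
\]
Let $Y_k$ be spanned by $v_k\otimes z_0$ and the vectors $v_l\otimes(z_1+(-1)^{k+l}z_{-1})/\sqrt2$ with $l\equiv k-1\pmod3$. Define $Y_k'$ in the same way, with $Jz_j$ in place of $z_j$ and $l\equiv k+1\pmod 3$. The three spaces together are the sum of all the $Y_k$ and $Y_k'$, of dimension $24$. The operator $T_{11}$ maps $Y_k$ to $Y'_{5-k}$. Up to $\sim$, its matrices for $k=0,\dots,5$ are
\[
\sqrt6\sm{1&1\\1&1},\quad\sqrt6\sm{1\\1\\2},\quad\sqrt3\sm{-\sqrt2&\sqrt2\\-1&1},\quad\sqrt6\sm{-1&-1&1\\1&0&2},\quad\sqrt3\sm{-1&0\\-1&\sqrt2},\quad\sqrt3\sm{1&1}.
\]
The ranks add up to $8$, so $\nu=24-16=8$. Thus $t_{11}(f)$ is $24$, $36$, $18$, $6$, or a root of $t^2-48t+504$ or of $t^2-12t+18$. At $0,3,12,27$ these quadratics take the values $504,369,72,-63$ and $18,-9,18,423$. By \eqref{eq:allowed}, $p\le47$, a contradiction.

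\subsection{The case $d=19$}
Here $W_0=V_2\oplus V_5$, $W_1=V_1\oplus V_4$ and $W_{-1}=V_0\oplus V_3$. We find
\[
G_{2,5}\sim\sm{2&\sqrt3&2\\\sqrt3&1&\sqrt3\\0&1&0},\qquad
G_{0,1}\sim\sm{2&\sqrt3&2\\0&-1&\sqrt3\\0&1&0\\0&0&\sqrt6},\qquad
G_{3,4}\sim\sm{2&\sqrt3&0\\0&1&1\\2&-\sqrt3&0\\0&0&\sqrt6}.
\]
The characteristic polynomials of $G^*G$ are $t(t^2-19t+16)$, $(t-6)(t^2-16t+10)$ and $(t-6)(t-8)^2$. At $0,9,36$ the two irreducible quadratics take the values $16,-74,628$ and $10,-53,730$. Next,
\[
H=-\zeta\sigma M_{0,1}=\sm{1&0&\zeta^2&0&-1-\zeta&-1\\&1&\zeta^2&1+\zeta^5&0&\zeta^2\\&&0&\zeta^4&\zeta^5&0\\&&&-1&0&-1\\&&&&2&-1\\&&&&&0},
\]
\[
\det(x-H)=x^6-3x^5-13x^4+30x^3+49x^2-48x-27 .
\]
The values at $x=-6,-3,0,3,6$ are $3^4\cdot601$, $153$, $-27$, $27$ and $3^2\cdot1601$. As $\nu=4$ and $p>601$, the only possibility is that $p=1601$, a twist of $f$ occurs in $S_{0,1}$, and $t_5(f)\equiv36$.

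The first component of its eigenvector is non-zero, since $a_5\neq0$. Scaled to be primitive, it reduces into the kernel of $H-6$, because $H+6$ is invertible modulo $1601$. The root $6$ is simple modulo $1601$, so this kernel is spanned by
\[
y=(-180+52\zeta,\ -295+243\zeta,\ 19+93\zeta,\ -227+30\zeta,\ -181-30\zeta,\ 939).
\]
Indeed $(H-6)y=(0,0,0,0,0,-3\cdot1601)$. On this copy of $W_0$ the operator $T_7$ is Hermitian, with last row $(\zeta^2,\zeta^5,-\sqrt{-3},\zeta^5,\zeta,0)$. The product of this row with $y$ is $114\equiv-450\cdot939$. So $t_7(f)\equiv450^2$. Since $7$ splits in $K$, this contradicts Lemma~\ref{lem:mazur}. The proof of the Main Theorem is complete. \qed

\subsection{The cases not covered}\label{sec:gaps}
These comments refer to the September 2021 version of \cite{GPV}. They concern its proofs, and we do not claim that its statements are false.

For $d=5$ one has $79^2+5\cdot2^6=3^8$. The curve $E_{79,2}$ has no CM, a point of order $3$, good reduction outside $30$, and the same local types as the Frey curve of a solution with $3\mid C$. Being of the form $E_{A,B}$, it also survives Mazur's trick. So none of the three tests applied to $d=5$ in \cite{GPV} can discard it. The revised version of \cite{PT} describes the result for $d=5$ as partial.

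For $d=7,15$ and $C$ even, the symplectic argument in \cite{GPV} takes the valuations of $\Delta(E)$ at the two primes above $2$ to be congruent modulo $p$. In fact, if $2^n$ exactly divides $A^2+dB^6$, then $\alpha$ has valuations $n-1$ and $1$ at these primes. The minimal discriminant therefore has valuations $3(n-2)$ and $n-2$. The curves to be discarded show the same ratio $3:1$. So the two primes give the same symplectic condition, and no contradiction arises between them.

\end{document}
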